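\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{{\bf Newton polytopes and thin amoebas in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the moment map image of a complete intersection in a toric manifold, and about how thin that image becomes when the moment map is deformed through Lagrangian torus fibrations. The basic example is $\mathbb{CP}^n$, whose moment map
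\[
F[z_0,\dots,z_n]=\frac{1}{|z|^2}\,(|z_0|^2,\dots,|z_n|^2)
\]
takes values in a simplex $\Delta$. For $n\ge2$, the image of the hyperplane $V=\{z_0+\dots+z_n=0\}$, called its amoeba, has interior points. It retracts onto the $(n-1)$-dimensional complex
\[
\Gamma=\{u\in\Delta:\ \mbox{the largest coordinate of $u$ occurs at least twice}\}.
\]
Since $V$ is symplectic, no Lagrangian fibration can map it to a set of smaller dimension than $\Gamma$. Is there a Hamiltonian isotopy $H_t$ with $F\circ H_1(V)=\Gamma$?

For $n=2$ this was answered by Ruan \cite{R}. More generally, he treats curves in toric surfaces near a large complex limit, which is labelled by a triangulation $Z$ of the Newton polygon. He constructs a Lipschitz deformation of the moment map that sends the curve onto a small perturbation of the graph $\Gamma_Z$ dual to $Z$. It is smooth outside a one-dimensional subset of the curve (theorems 5.3--5.5 of \cite{R}). His proof applies Moser's method to each smooth piece of a creased surface, which is possible because a 2-form vanishes on the creases. In higher dimension this is no longer the case.

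We remove the restrictions on dimension and codimension. \textsf{Let $V$ be a nondegenerate complete intersection of dimension $d$ in a compact toric K\"ahler manifold. For every regular fine mixed subdivision $Z$ of the moment polytope, there is a bi-Lipschitz Hamiltonian isotopy $H_t$, preserving the toric strata, such that $F\circ H_1(V)$ is exactly the $d$-dimensional dual complex $\Gamma_Z$. The map $H_1$ is smooth outside a subset of $V$ of real codimension at least one, and every fibre of $V\to\Gamma_Z$ has dimension at most $d$.} This is theorem \ref{main}. Theorem \ref{sharp} shows that neither the dimension of the image nor that of the singular set can be lowered, and that Lipschitz cannot be replaced by $C^1$.

Section 2 defines $\Gamma_Z$. Section 3 proves a Moser lemma for families that are singular along a set which does not move, and localizes the equations of $V$. Section 4 contains the main idea. The singularities of the thin model of $V$ are described by crossing chords of a circle. We write down equations for these singularities and their smoothings whose Poisson bracket is a weighted sum of areas of triangles (lemma \ref{area}). The positivity of this sum survives linear interpolation. In section 5 we use it to open up the singularities one stratum at a time.

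\medskip
\noindent{\bf Note on the literature:} In higher dimension the closest result is topological. Ruddat and Zharkov \cite{RZ} showed that the complex pair of pants is ambient isotopic to a polyhedron lying over $\Gamma$, their ober-tropical pair of pants; see also \cite{KZ,KN,Z}. Their isotopy comes from comparing cell decompositions and makes no claim about the symplectic form. Our set $V^{\rm trop}$ in section 5 is a global version of their polyhedron, and its description by crossing chords is their interlacing condition. What is new here is the Hamiltonian isotopy and its regularity.

Mikhalkin \cite{M} constructed stratified torus fibrations of hypersurfaces over their tropical complexes. Evans and Mauri \cite{EM} gave a version with Lagrangian fibres for the pair of pants of complex dimension two. Casals and Vianna \cite{CV} constructed symplectic curves from tropical curves in almost toric surfaces. Ruddat \cite{Ru} has announced (to our knowledge jointly with Mak, Matessi and Zharkov) Lagrangian fibrations of toric Calabi--Yau hypersurfaces over spheres, with discriminant of codimension two. That announcement concerns a fibration of the hypersurface itself, whereas we deform the fibration of the ambient space and impose no condition on the degree. The localization in section 3.3 is an adaptation of known arguments going back to Viro's patchworking; see \cite{R,M,A}.

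\medskip
\noindent{\bf Note on the scope:} We do not treat subvarieties other than complete intersections, nor singular toric varieties of dimension greater than two.

\medskip
\noindent{\bf Note on notation:} The letters $c,C$ denote positive constants that may change from line to line. For complex numbers we write $a\wedge b={\rm Im}(\bar ab)$.

\section{Newton polytopes and the dual complex}
Let $M$ be a lattice of rank $n$, $N$ its dual, and $\T=N_\R/2\pi N$. Let $X$ be a smooth projective toric variety with a $\T$-invariant K\"ahler form $\omega$ and moment map $F:X\to\Delta\subset M_\R$. By an {\em orbit} we mean an orbit of the complex torus. On the open orbit $\omega=\sum dx_k\wedge d\theta_k$, where $x=F$. Its complement $\partial X$ is the union of the toric divisors.

Let $L_1,\dots,L_r$ be nef line bundles with Newton polytopes $\Delta_1,\dots,\Delta_r$, where $1\le r<n$, and put $E=\bigoplus L_j$. A holomorphic section of $E$ is {\em nondegenerate} if its restriction to every orbit is transverse to zero. This is a Zariski open condition, which holds generically. We fix such a section, with zero set $V$ of dimension $d=n-r$.

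The K\"ahler cone is open and is generated by ample classes. So after adding further nef bundles $L_{r+1},\dots,L_q$ and translating $F$, we can write
\[
\Delta=\tau_1\Delta_1+\dots+\tau_q\Delta_q,\qquad\tau_j>0 .
\]
Fix any such expression. The setting of \cite{R} is $n=2$ and $q=r=\tau_1=1$. Let $\cM_j=\Delta_j\cap M$, let $\cM$ be the disjoint union of the $\cM_j$, and let $s_m$ be the monomial section of $L_j$ given by $m\in\cM_j$.

We recall the regular fine mixed subdivisions (see \cite{S}). Choose generic weights $w\in\R^{\cM}$. For $\xi\in N_\R$, let $T_j$ be the set of $m\in\cM_j$ minimizing $w_m+\langle m,\xi\rangle$. We call $T=\bigsqcup T_j$ a {\em cell}, and identify it with the polytope $\sum\tau_j\,{\rm conv}(T_j)$. The cells form a subdivision $Z$ of $\Delta$. Each $T_j$ is the vertex set of a simplex, and the directions of these $q$ simplices are linearly independent. Hence each $x\in T$ has a unique expression
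\[
x=\sum_j\tau_j\sum_{m\in T_j}u_m(x)\,m,\qquad u_m\ge0,\quad\sum_{m\in T_j}u_m=1 .
\]
Setting $u_m=0$ on $T$ for $m\notin T$, we obtain continuous piecewise affine functions $u_m$ on $\Delta$. Define
\[
\Gamma_Z=\Big\{x\in\Delta:\ \max_{m\in\cM_j}u_m(x)\mbox{ is attained at least twice, for each }j\le r\Big\}.
\]
Let $\Gamma'_Z$ consist of the points of $\Gamma_Z$ at which one of these maxima is attained at least three times, or which lie in two top dimensional cells. Since cells are products of simplices, $\Gamma_Z\setminus\Gamma_Z'$ is locally affine of dimension $d$ and dense in $\Gamma_Z$, and $\dim\Gamma'_Z\le d-1$. In the setting of \cite{R}, $\Gamma_Z$ is the graph denoted there by the same symbol.

We will need to smooth the $u_m$. For a top dimensional cell $T$, let $u_m^T$ be the affine function equal to $u_m$ on $T$. Fix a smooth $\chi_0\ge0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put
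\[
u_m^\epsilon=\sum_T\psi_T\,u^T_m,\qquad
\psi_T=\frac{\prod_{m\in T}\chi_0(u^T_m/\epsilon)}{\sum_{T'}\prod_{m\in T'}\chi_0(u^{T'}_m/\epsilon)} .
\]

\begin{lm}\label{bary}
Only cells with $\dist(x,T)\le C\epsilon$ contribute to $u^\epsilon_m$ near $x$. We have $|u^\epsilon_m-u_m|\le C\epsilon$ and $|\partial_xu^\epsilon_m|+|\partial_\epsilon u^\epsilon_m|\le C$. If $m',m''\in\cM_j$ and $u_{m'}(x),u_{m''}(x)>C\epsilon$, then the derivative at $x$ in the direction $m'-m''$ is
\begin{equation}\label{canon}
\partial_{m'-m''}u^\epsilon_m=\tau_j^{-1}(\delta_{mm'}-\delta_{mm''})\qquad(m\in\cM).
\end{equation}
\end{lm}
\pf The denominator of $\psi_T$ is at least $1$, the first derivatives of $\psi_T$ are $O(1/\epsilon)$, and $|u^T_m-u_m|\le C\dist(x,T)$. This gives the estimates. Under the last hypothesis, every contributing cell has $u^T_{m'},u^T_{m''}>0$ and so contains $m'$ and $m''$. Thus $u^T_m$ satisfies (\ref{canon}), and $\psi_T$ is locally constant in the direction $m'-m''$.\qed

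Give each $L_j$ an invariant Hermitian metric and put $P_m=s_m/|s_m|$. In a unitary frame on the open orbit, $P_m=e^{i\theta_m}$ with $\theta_m=\langle m,\theta\rangle$. If $l_D\ge0$ is the primitive affine equation of the facet corresponding to a toric divisor $D$, then
\begin{equation}\label{facet}
l_D=\sum_j\tau_j\sum_{m\in\cM_j}u_m\,{\rm ord}_D(s_m).
\end{equation}
So $P_m$ is smooth wherever $u_m>0$.

Call a section of $E$ {\em straight} if, near each point of each $D$ in its domain, it is invariant under the circle fixing $D$, lifted so as to act trivially on $E|_D$. By (\ref{facet}), a section that depends locally only on $x$ and on the $P_m$ with $u_m>0$ is straight. Computations with such sections in the coordinates $(x,\theta)$ remain valid on $\partial X$.

For a complex function $g$, put
\[
[g]=\{{\rm Re}\,g,{\rm Im}\,g\}=\sum_k\partial_{x_k}g\wedge\partial_{\theta_k}g .
\]
This is a positive constant times $|\partial g|^2-|\bar\partial g|^2$. A section $f=(f_1,\dots,f_r)$ of $E$ is {\em positive} if $[\zeta\cdot f]>0$ at each zero of $f$, for all $\zeta\in\mathbb C^r\setminus0$. The matrix of Poisson brackets of the $2r$ real components of $f$ is then invertible there, so the zero set is a symplectic submanifold.

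Suppose that each $f_j$ is expressed through functions $v_m(x)$ and $\theta_m$, with $m$ in a subset of $\cM_j$, and that it is equivariant under simultaneous rotation of these $\theta_m$. At a zero we then have $\sum_m\partial_{\theta_m}f_j=0$. If the $v_m$ satisfy (\ref{canon}) for the indices that occur, it follows that
\begin{equation}\label{bracket}
[\zeta\cdot f]=\sum_{j\le r}\frac{|\zeta_j|^2}{\tau_j}\sum_{m\in\cM_j}\partial_{v_m}f_j\wedge\partial_{\theta_m}f_j .
\end{equation}

\section{Symplectic isotopy and localization}
\subsection{A Lipschitz Moser lemma}
A {\em Lipschitz Hamiltonian isotopy} is the flow of a Hamiltonian $K_t$, piecewise continuous in $t$, such that $dK_t$ is uniformly Lipschitz. It consists of bi-Lipschitz homeomorphisms.

Fix an invariant metric on $X$ and an invariant connection on $E$. Given a function $\rho\ge0$, we write $f=O^*(\rho^a)$ if $|\nabla^kf|\le C_k\rho^{a-k}$ on $\{\rho>0\}$ for all $k\ge0$, uniformly in $t$. A {\em gauge} is an $X$-Lipschitz function $\rho\ge0$, smooth where it is positive, with $\rho=O^*(\rho)$.

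Gauges come from the usual regularized distance construction (cf.\ \cite[Ch.~VI]{St}). Let $\varrho$ be a Lipschitz function from a Euclidean space to $[0,1]$. Let $\phi_l$ be a mollifier of radius $c2^{-l}$, with $c\le1$ so small that $|\varrho*\phi_l-\varrho|\le2^{-l}/8$. Let $\chi_1\ge0$ be smooth, supported in $[\frac14,4]$, and equal to $1$ on $[\frac13,3]$. Then
\begin{equation}\label{reg}
\tilde\varrho=\sum_{l\ge0}2^{-l}\chi_1(2^l\,\varrho*\phi_l)
\end{equation}
satisfies $\varrho\le\tilde\varrho\le C\varrho$ and $\tilde\varrho=O^*(\varrho)$, because only terms with $2^{-l}$ comparable to $\varrho$ occur. The constants depend only on the dimension and the Lipschitz constant. The construction commutes with translations, and only uses $\varrho$ within distance $1$ of the given point. By embedding $X$ in a Euclidean space and averaging over $\T$, we see that every invariant Lipschitz function $\varrho\ge0$ on $X$ is comparable to an invariant gauge.

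\begin{lm}\label{moser}
Let $\rho$ be a gauge, $\Omega\subset\{\rho>0\}$ an open set, and $f_t$, $t\in[0,1]$, a smooth family of sections of $E|_\Omega$ with zero sets $Y_t$. Assume:
\begin{itemize}
\item[(a)] $\Omega$ contains the ball of radius $c\rho(p)$ about each $p\in Y_t$;
\item[(b)] $\nabla f_t=O^*(1)$ and $\partial_tf_t=O^*(\rho)$ on $\Omega$;
\item[(c)] $[\zeta\cdot f_t]\ge c|\zeta|^2$ on $Y_t$.
\end{itemize}
Then there is a Lipschitz Hamiltonian isotopy that fixes $\{\rho=0\}$ pointwise, carries $Y_0$ to $Y_t$, and is smooth outside $\{\rho=0\}\cap\overline{\bigcup_tY_t}$. It preserves every orbit if the $f_t$ are straight and $\rho$ is invariant, near each $D$, under the circle fixing $D$.
\end{lm}
\pf Let $G$ be the matrix of Poisson brackets of the real components of $f_t$, formed using $\nabla f_t$. Rescale the ball in (a) by $1/\rho(p)$ and divide $f_t$ by $\rho(p)$. After decreasing $c$, we get maps with uniformly bounded derivatives, and $G^{-1}$ is uniformly bounded at the centres. Put $U_t(a)=\{\dist(\cdot,Y_t)<a\rho\}$. By the implicit function theorem, there is $a>0$ such that on $U_t(2a)$
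\[
f_t=O^*(\rho),\qquad G^{-1}=O^*(1),\qquad\dist(\cdot,Y_t)\le C|f_t| .
\]
Choose a cutoff $\chi_2$, equal to $1$ near $0$, with support so small that $\chi_2(|f_t|^2/\rho^2)$ vanishes on $U_t(2a)\setminus U_t(a)$. Define
\[
K_t=-\chi_2(|f_t|^2/\rho^2)\,\langle G^{-1}\partial_tf_t,f_t\rangle
\]
on $U_t(2a)$, and $K_t=0$ elsewhere. This function is smooth on $\{\rho>0\}$ and is $O^*(\rho^2)$. Hence $dK_t$ is uniformly Lipschitz on $X$ and vanishes on $\{\rho=0\}$. Moreover $K_t$ vanishes near any point of $\{\rho=0\}$ that is not in the closure of $\bigcup Y_t$.

On $Y_t$ we have $\{f_t,K_t\}=-\partial_tf_t$. So the flow is tangent to $\bigcup Y_t\times\{t\}$, which by (a) is a closed submanifold of $\{\rho>0\}\times[0,1]$. It therefore carries $Y_0$ onto $Y_t$. Under the last hypothesis, $K_t$ is invariant under the circle fixing $D$ near $D\cap\{\rho>0\}$, so its flow preserves $D$.\qed

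In particular, taking $\rho=1$, a smooth path of straight positive sections on $X$ is realized by a smooth Hamiltonian isotopy preserving the orbits.

\subsection{Straightening along the boundary}
For small $\gamma>0$, let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[\gamma,\infty)$, with $s\chi'(s)\le\gamma$.

\begin{lm}\label{bdry}
Let $\omega_t$ be a smooth path of invariant K\"ahler forms whose moment maps $F_t$ have image $\Delta$. Let $f_t$ be a smooth path of sections with components $\sum_{m\in\cM_j}b_{m,t}s_m$, where the $b_{m,t}$ are smooth invariant functions. Assume that the restriction of $f_t$ to each orbit is positive for $\omega_t$, and that $b_{m,1}$ vanishes near $\{s_m=0\}$.

Then there is an equivariant symplectomorphism $\Psi:(X,\omega_0)\to(X,\omega_1)$ with $F_1\circ\Psi=F_0$, and an orbit preserving Lipschitz Hamiltonian isotopy of $(X,\omega_0)$ that carries $\{f_0=0\}$ to $\Psi^{-1}\{f_1=0\}$ and is smooth outside $\{f_0=0\}\cap\partial X$.
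\end{lm}
\pf The function $\varrho_D=\sqrt{l_D\circ F_0}$ is a gauge comparable to the distance to $D$. For $1\le k\le n+1$, let $\rho_k$ be an invariant gauge comparable to the $k$-th smallest of the $\varrho_D$. Note that $\rho_{n+1}>0$ everywhere. On $\{\rho_k>0\}$, define $f_t^{(k)}$ by multiplying the term $b_{m,t}s_m$ by $\prod_D\chi(\varrho_D/\rho_k)$, the product being over the divisors on which $s_m$ vanishes. These sections are straight. For small $\gamma$ we have $f_0^{(1)}=f_0$ and $f_1^{(n+1)}=f_1$. We use the linear paths from $f_0^{(k)}$ to $f_0^{(k+1)}$ on $\{\rho_k>0\}$, for $k=1,\dots,n$, followed by the path $f^{(n+1)}_t$.

We claim that these paths are uniformly positive for small $\gamma$. Their members have components $\sum\kappa_mb_{m,t}s_m$, where $0\le\kappa_m\le1$, $|s_m||d\kappa_m|\le C\gamma$, and $\kappa_m=1$ unless $|s_m|\le C\gamma$. Consider a sequence of zeros with $\gamma\to0$. Along a subsequence they converge to a zero $p$ of some $f_t$, and the differentials converge to $\sum\kappa_m^\infty\nabla(b_{m,t}s_m)(p)$, with $\kappa^\infty_m=1$ whenever $s_m(p)\neq0$. On the tangent space of the orbit of $p$, this limit equals $\nabla f_t$. On the normal space it is complex linear, since the terms with $s_m(p)\ne0$ vanish there by invariance under the stabilizer of $p$. So the limit is positive, which proves the claim.

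If $\chi(\varrho_D/\rho_k)\ne1$ or $\chi(\varrho_D/\rho_{k+1})\neq1$, then $\varrho_D$ is among the $k$ smallest, so $\varrho_D\le C\rho_k$. Hence $f_0^{(k)}-f_0$ and $f_0^{(k+1)}-f_0$ are $O^*(\rho_k)$. Lemma \ref{moser} applies to the $k$-th linear path with the gauge $\rho_k$. The resulting isotopy is smooth outside $\{f_0=0,\rho_k=0\}$, and this set is fixed by all the preceding isotopies.

Finally, the equivariant Moser theorem gives an equivariant isotopy $\Psi_t$ with $\Psi_t^*\omega_t=\omega_0$, and so $F_t\circ\Psi_t=F_0$. Lift it to $E$ by parallel transport, and apply lemma \ref{moser} with $\rho=1$ to $\Psi_t^*f_t^{(n+1)}$.\qed

\subsection{The large complex limit}
For small $\delta>0$, put
\[
\omega_\delta=\sum_{j\le q}\tau_j\,i\partial\bar\partial\log\sum_{m\in\cM_j}|\delta^{w_m}s_m|^2,\qquad
\pi_m=\frac{|\delta^{w_m}s_m|^2}{\sum_{m'\in\cM_j}|\delta^{w_{m'}}s_{m'}|^2}\quad(m\in\cM_j).
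\]
The form $\omega_\delta$ is pulled back from a product of projective spaces. It is K\"ahler, because every toric coordinate at a fixed point is a ratio of two monomial sections of some $L_j$. Its moment map $F_\delta=\sum_j\tau_j\sum_m\pi_m\,m$ has image $\Delta$. We use the Hermitian metrics for which $\delta^{w_m}s_m=\sqrt{\pi_m}P_m$. Put $\beta(s)=\chi(s)\sqrt s$, extended by zero to $s<0$.

\begin{prop}\label{local}
Take $\gamma$ small, and then $\delta$ and $\epsilon$ small. The conclusion of lemma \ref{bdry} holds with $\omega_0=\omega$, $\omega_1=\omega_\delta$, $\{f_0=0\}=V$, and with $\{f_1=0\}$ replaced by
\[
V^{\rm loc}=\Big\{\sum_{m\in\cM_j}\beta(u^\epsilon_m\circ F_\delta)\,P_m=0,\quad j=1,\dots,r\Big\}.
\]
\end{prop}
\pf We first extend lemma 3.4 of \cite{R}. For $m\in\cM_j$, let $\varphi_m(\xi)\ge0$ be the excess of $w_m+\langle m,\xi\rangle$ over its minimum on $\cM_j$. On the open orbit, $\pi_m\le\delta^{2\varphi_m(\xi)}$ with $\xi=\log_\delta|z|$. If $S\subset\cM$ is contained in no cell, then $\max_{m\in S}\varphi_m$ is positive and has finitely many affine pieces, so its infimum is positive. Hence there is $a>0$, independent of $\delta$, such that at every point of $X$ the set $\{m:\pi_m>\delta^{2a}\}$ lies in a top dimensional cell $T$. It follows that
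\begin{equation}\label{close}
|\pi_m-u_m\circ F_\delta|\le C\delta^{2a}.
\end{equation}

Consider the sections
\begin{equation}\label{cut}
f_j=\sum_{m\in\cM_j}\big(1-t+t\chi(\pi_m)\big)\sqrt{\pi_m}\,P_m .
\end{equation}
For the metric of $\omega_\delta$, the functions $\sqrt{\pi_m}$ are Lipschitz and the generators of $\T$ are bounded, uniformly in $\delta$, since this is so on the product of projective spaces. Thus $|\bar\partial f|\le C\gamma$. Given a zero of $f$ and a unit vector $\zeta$, choose $j$ with $|\zeta_j|$ largest, and $m_1\in\cM_j$ with $\pi_{m_1}$ largest. Choose a generator $\xi\in N_\R$ such that $\langle m,\xi\rangle-\delta_{mm_1}$ is constant on each $T_l$. The derivative of $\zeta\cdot f$ along $\xi$ is $i\zeta_j\sqrt{\pi_{m_1}}P_{m_1}+O(\delta^a)$. Since $\xi$ is tangent to the orbits, (\ref{cut}) is positive on every orbit when $\gamma$ and $\delta$ are small. In particular it is a nondegenerate holomorphic section for $t=0$.

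The nondegenerate holomorphic sections form a connected set, and they are positive on every orbit for every K\"ahler form. Join the equation of $V$ to (\ref{cut}) with $t=0$ while joining $\omega$ to $\omega_\delta$ linearly, and then follow (\ref{cut}). Lemma \ref{bdry} brings us to the section with components $\sum\beta(\pi_m)P_m$.

It remains to show that the sections $\sum\beta(v_m)P_m$, with $v_m=(1-t)\pi_m+tu_m^\epsilon$, are positive. By (\ref{close}), they only involve indices for which $\pi_m$ and $u_m$ exceed a positive constant depending on $\gamma$. In particular they are straight. For two such indices $m',m''\in\cM_j$, let $\dot\pi=\partial_{m'-m''}\pi$ on the open orbit. Then
\[
\sum_{m\in\cM_l}\dot\pi_m=0\quad(l\le q),\qquad\sum_l\tau_l\sum_{m\in\cM_l}\dot\pi_m\,m=m'-m'' .
\]
Moreover $\dot\pi_m/\pi_m=\langle m,\dot\xi\rangle+c_l$ on $\cM_l$, for some $\dot\xi$ and $c_l$. This says that $\dot\pi$ minimizes $\sum_l\tau_l\sum_m\dot\pi_m^2/\pi_m$ subject to the displayed constraints. The right side of (\ref{canon}) is a competitor of bounded cost. Hence $\dot\pi_m=O(\delta^a)$ for $m\notin T$, and the constraints then show that $\pi_m$ satisfies (\ref{canon}) up to $O(\delta^a)$. So (\ref{bracket}) gives
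\[
[\zeta\cdot f]=\sum_j\frac{|\zeta_j|^2}{\tau_j}\sum_m\beta(v_m)\beta'(v_m)+O(\delta^a)|\zeta|^2 .
\]
Here $\beta\beta'\ge0$, and $\beta\beta'=\frac12$ at the largest $v_m$. Lemma \ref{moser} with $\rho=1$ completes the proof.\qed

\section{The pair of pants and the chords of a circle}
This section is independent of the preceding ones. Fix an integer $N_0$ and a number $c_0>0$.

A {\em configuration} is a set $S=S_+\sqcup S_-$ of at most $N_0$ elements, with unit complex numbers $P_a$ $(a\in S)$ such that $|P_m-P_\alpha|\ge c_0$ for $m\in S_+$ and $\alpha\in S_-$. Put $\sigma_a=\pm1$ on $S_\pm$. For $m,m'\in S_+$ and $\alpha,\alpha'\in S_-$, let $\lk(mm',\alpha\alpha')$ be the intersection number of the chords $P_mP_{m'}$ and $P_\alpha P_{\alpha'}$. It equals $1$ when $m,\alpha,m',\alpha'$ are in counterclockwise order. If it is nonzero, we call $Q=\{m,\alpha,m',\alpha'\}$ a {\em crossing}. A subset of $S$ is {\em linked} if it contains a crossing. Throughout this section $S$ is linked.

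\begin{lm}\label{chords}
(i) If $S'\subset S$ is linked, then every $a\in S$ belongs to a crossing whose other three elements lie in $S'$. Any three points of a crossing span a triangle of area at least $c$.

(ii) If $S'$ is not linked, there is a real affine function $\Lambda$ on $\mathbb C$, bounded by $C$ on the circle, with $\sigma_a\Lambda(P_a)\ge1$ for $a\in S'$.
\end{lm}
\pf A set is linked exactly when its points form at least four blocks of constant sign around the circle. For (i), take one element from each of four consecutive blocks of $S'\cup\{a\}$, starting with $a$. The points of a crossing are at mutual distance at least $c_0$, which bounds the area. In (ii) there are at most two blocks. If there are two, separate them by the chord joining the midpoints of the two arcs between them. Otherwise take $\Lambda$ constant.\qed

Let $\one_\pm\in\R^S$ be the indicator vectors of $S_\pm$, and let $\one=\one_++\one_-$. On functions of $z\in\R^S$ that are invariant under translation by $\one_\pm$, define a constant Poisson bracket by
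\[
\{z_m-z_{m'},z_\alpha-z_{\alpha'}\}_0=-\lk(mm',\alpha\alpha'),
\]
two differences of the same sign having bracket zero. Put $[g]_0=\{{\rm Re}\,g,{\rm Im}\,g\}_0$. Define the {\em gaps} $g_a$ and the function $\ell$ by
\[
g_a(z)=\max_{\sigma_b=\sigma_a}z_b-z_a,\qquad\ell(z)=\min_Q\max_{a\in Q}g_a(z),
\]
where $Q$ runs over the crossings. The cone $\{\ell=0\}$ is the local model of the pair of pants of \cite{RZ}. Our aim is to smooth it in a controlled way.

\subsection{The area formula}
Let $\eta:\R\to\R$ and $h:\R^S\to\R$ be smooth, with $h(v+\lambda\one)=h(v)+\lambda$. Given $z$, we look for $v\in z+\R\one_++\R\one_-$ satisfying
\begin{equation}\label{level}
h(v)=0,\qquad e(v):=\sum_a\sigma_a\eta(v_a)=0,
\end{equation}
and we put
\begin{equation}\label{Phi}
\Phi(z)=\sum_a\sigma_a\eta(v_a)P_a .
\end{equation}
Write $\eta'_a=\eta'(v_a)$ and
\[
W=\sum_{S_+}\partial_ah\sum_{S_-}\eta'_a+\sum_{S_-}\partial_ah\sum_{S_+}\eta'_a .
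\]

\begin{lm}\label{area}
Near a solution with $W\ne0$, the function $\Phi$ is smooth, and
\[
W\,[\Phi]_0=2\sum_{a\in S}\partial_ah\sum_{Q\ni a}{\rm area}(Q\setminus a)\prod_{b\in Q\setminus a}\eta'_b .
\]
\end{lm}
\pf The determinant of $(dh,de)$ on $(\one_+,\one_-)$ is $-W$, so the implicit function theorem applies. Let $\Pi$ be a bivector on $\R^S$ inducing $\{\,,\}_0$. Evaluating on quadruples of coordinate covectors gives
\[
-\one_+\wedge\one_-\wedge\Pi=\sum_Q\partial_m\wedge\partial_\alpha\wedge\partial_{m'}\wedge\partial_{\alpha'},
\]
each crossing being listed counterclockwise. Regard (\ref{Phi}) as a function of $v$, and pair both sides with $dh\wedge de\wedge d\,{\rm Re}\,\Phi\wedge d\,{\rm Im}\,\Phi$.

Subtract multiples of $dh$ and $de$ from $d\Phi$ so that it vanishes on $\one_\pm$. The result is the differential of $\Phi$ as a function of $z$, so the left side gives $W[\Phi]_0$. The right side gives the sum over $Q$ of the $4\times4$ determinants with rows $(\partial_ah,\ \sigma_a\eta_a',\ \sigma_a\eta'_aP_a)$, $a\in Q$. Expand along the first column. The alternating signs $\sigma_a$ cancel the signs of the cofactors, and $\det(1,P_b)$ for a counterclockwise triple is twice its area.\qed

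\subsection{The smoothing families}
Let $\gamma>0$ be a new small constant. Choose a smooth function $\eta_1$ and a number $R=R(\gamma)$ with
\[
\eta_1(s)=s\ \ (s\ge-1),\quad\eta_1(s)=0\ \ (s\le-R),\quad-2\le\eta_1(s)\le0\ \ (s\le0),\quad-\gamma\le\eta_1'\le1 .
\]
Put $\eta_\epsilon(s)=\epsilon\eta_1(s/\epsilon)$. This smoothing of $\max(s,0)$ vanishes at $0$, which is what will keep the singular strata from moving.

Consider at most $N_1=N_0^4$ numbers $v_l$. The function $\lambda\mapsto\sum\eta_\epsilon(v_l-\lambda)$ has derivative at most $-\frac12$ for $\lambda\le\max v+\epsilon$. It is positive at $\max v-2N_1\epsilon$ and nonpositive at $\max v$. Let ${\rm Max}_\epsilon(v)$ be its zero between these two points, and put ${\rm Min}_\epsilon(v)=-{\rm Max}_\epsilon(-v)$.

The function ${\rm Max}_\epsilon$ is smooth and symmetric, and commutes with adding a constant. Its partial derivatives in $v$ lie in $[-2\gamma,2]$, and its derivative in $\epsilon$ is bounded. It equals the mean of the $v_l$ if all $|v_l|\le\epsilon/2$. An entry below $\max v-(R+2N_1)\epsilon$ can be deleted without changing it. Define
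\[
h_0(v)=\max_Q\min_{a\in Q}v_a,\qquad
h_\epsilon(v)={\rm Max}_{\epsilon/2N_1}\Big(\big({\rm Min}_{\epsilon/2N_1}(v|_Q)\big)_Q\Big).
\]
Then $|h_\epsilon-h_0|\le\epsilon$ and $\partial_ah_\epsilon\ge-4N_1\gamma$. For $|v|\le c\epsilon$, $h_\epsilon$ is a linear function independent of $\epsilon$.

Finally, let $\bar\eta$ be smooth and convex, equal to $0$ for $s\le-3$ and to $s+2$ for $s\ge-1$. It satisfies $\bar\eta'\ge\min(1,\bar\eta/2)$. Define $\bar h(v)$ by $\sum_a\bar\eta(v_a-\bar h)=2$. This function is smooth and nondecreasing in each variable.

For $t\in[0,1]$ and $0<\epsilon\le\epsilon'$ we use the following pairs $(\eta,h)$:
\[
\begin{array}{lll}
{\rm(I)}&\eta=(1-t)\eta_\epsilon+t\eta_{\epsilon'},&h=h_\epsilon;\\
{\rm(II)}&\eta=\eta_{\epsilon'},&h=(1-t)h_\epsilon+th_{\epsilon'};\\
{\rm(III)}&\eta=(1-t)\eta_1+t\bar\eta,&h=h_1;\\
{\rm(IV)}&\eta=\bar\eta,&h=(1-t)h_1+t\bar h .
\end{array}
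\]
In (III) and (IV) it is understood that $\epsilon=\epsilon'=1$.

\begin{prop}\label{model}
Fix $\gamma$ small in terms of $N_0$ and $c_0$. In each family, (\ref{level}) has a unique solution for every $z$, and $\Phi$ is smooth in $(z,P,\epsilon,\epsilon',t)$. The following hold, with constants depending only on $N_0$ and $c_0$.
\begin{itemize}
\item[(a)] At a zero of $\Phi$ we have $\ell\le C\epsilon'$ and $[\Phi]_0\ge c$. There the first derivatives of $\Phi$ in $z,\epsilon,\epsilon'$ are bounded by $C$, and those in $P$ by $C\epsilon'$.
\item[(b)] An element with $g_a\ge C(\ell+\epsilon')$ can be deleted from $S$ without changing $\Phi$.
\item[(c)] In (I) and (II), $\Phi$ is homogeneous of degree one in $(z,\epsilon,\epsilon')$, vanishes at $z=0$, and is independent of $\epsilon'$ when $|z|\le c\epsilon'$. The bounds $[\Phi]_0\ge c$, $|\partial_z\Phi|\le C$ and $|\Phi|\le C(\ell+\epsilon')$ hold for all $z$.
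\end{itemize}
\end{prop}
\pf Until $\gamma$ is fixed, the constants do not depend on it. In all four families
\[
|\eta(s)-\max(s,0)|\le2\epsilon',\quad-\gamma\le\eta'\le1,\quad\partial_ah\ge-C\gamma,\quad\sum_a\partial_ah=1 .
\]
Put $M_\pm=\max_{S_\pm}v$, so that $v_a=M_\pm-g_a$, and suppose that $h(v)=0$.

In (I)--(III) we have $|h_0(v)|\le\epsilon'$, and the set of $a$ with $v_a\ge-\epsilon'$ and $\eta'_a=1$ is linked. In (IV), one of $h_1(v),\bar h(v)$ is nonnegative and the other is nonpositive. The former gives $\sum\bar\eta(v_a)\ge2$, and the latter gives $h_0(v)\le1$. So in every case
\begin{equation}\label{upper}
\min(M_+,M_-)-\ell\le h_0(v)\le\epsilon' .
\end{equation}

{\em Existence and uniqueness.} The solutions of $h=0$ are $v=z+\lambda\one_+-h(z+\lambda\one_+)\one$ with $\lambda\in\R$, and $de/d\lambda=W$. As $\lambda\to\pm\infty$ we have $M_+-M_-\to\pm\infty$, so by the facts just listed $e$ has the sign of $\lambda$. At a zero of $e$, both sums $\sum_{S_\pm}\eta'_a$ are at least $c$. In (IV) this is because $\sum_{S_\pm}\bar\eta(v_a)\ge1$. Hence $c\le W\le C$ at every zero of $e$ when $\gamma$ is small. So the zero is unique and depends smoothly on the data.

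At the solution, $M_\pm\ge-3\epsilon'$. Also $e=0$ gives $M_\pm\le C(\max(M_\mp,0)+\epsilon')$. Together with (\ref{upper}), this yields
\begin{equation}\label{size}
|M_\pm|\le C(\ell+\epsilon').
\end{equation}

{\em Proof of (a).} If $\Phi=0$, then $\sum\sigma_a\eta(v_a)\Lambda(P_a)=0$ for every affine $\Lambda$. By (\ref{upper}) the set $\{a:v_a>\epsilon'\}$ is not linked, so lemma \ref{chords}(ii) gives $M_\pm\le C\epsilon'$. In (IV), the same lemma and $\sum\bar\eta(v_a)\ge2$ show that $\{a:\bar\eta(v_a)\ge c\}$ is linked for a small $c$.

Thus in every case there is a linked set on which $v_a\ge-3\epsilon'$ and $\eta'_a\ge c$. It follows that $\ell\le C\epsilon'$. By lemma \ref{chords}(i), the inner sum in lemma \ref{area} lies between $c-C\gamma$ and $C$ for every $a$. Therefore $[\Phi]_0\ge c$ for small $\gamma$, which we now fix. The bounds on the derivatives follow by implicit differentiation, using $W\ge c$ and $|\eta(v_a)|\le C\epsilon'$.

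{\em Proof of (b).} By (\ref{upper}) and (\ref{size}), such a $v_a$ lies far below both $0$ and $h_0(v)$, on the scale $\epsilon'$. It contributes nothing to $e$, $\Phi$ or $\bar h$, and the crossings containing $a$ can be deleted from $h_\epsilon$ and $h_{\epsilon'}$. Now use uniqueness.

{\em Proof of (c).} Homogeneity is clear. In (I) and (II) the lower bound on $[\Phi]_0$ did not use $\Phi=0$, and (\ref{size}) bounds $|\Phi|$. Since $W\ge c$, the solution $v$ is a $C$-Lipschitz function of $z$, and it vanishes at $z=0$. For $|z|\le c\epsilon'$ it therefore lies in the region where $\eta_{\epsilon'}$ and $h_{\epsilon'}$ do not depend on $\epsilon'$.\qed

\subsection{Flattening over a wall}
Let $\Phi_\epsilon$ denote the function given by $(\eta_\epsilon,h_\epsilon)$. Suppose that $S_+=\{m,m'\}$. We need one more family, which pushes the zero set of $\Phi_\epsilon$ into the wall $z_m=z_{m'}$.

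Let $\mathbf e$ be the indicator vector of $m$. Let $\mathbf e'$ be the indicator vector of those $\alpha\in S_-$ that lie on the counterclockwise arc from $P_{m'}$ to $P_m$. Then $[g]_0=\partial_{\mathbf e}g\wedge\partial_{\mathbf e'}g$. By proposition \ref{model}(c), the map $(a,b)\mapsto\Phi_\epsilon(z-a\mathbf e-b\mathbf e')$ has a uniformly bounded inverse differential. By Hadamard's global inverse theorem it is a diffeomorphism $\R^2\to\mathbb C$. Let $(a(z),b(z))$ be its zero, and define
\[
{\rm(0)}\qquad\Phi=(P_m-P_{m'})\big((1-t)(z_m-z_{m'})+t\,a(z)+i\,b(z)\big).
\]
This is symmetric in $m,m'$, smooth, and homogeneous of degree one in $(z,\epsilon)$. For $t=1$ it has the same zeros as $\Phi_\epsilon$.

\begin{prop}\label{flat}
The family (0) satisfies (a) and (b) of proposition \ref{model} with $\epsilon'=\epsilon$. Moreover $\partial_{\mathbf e'}b=1$, $|\partial_Pb|\le C\epsilon$ and $|a|+|b|\le C(\ell+\epsilon)$.
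\end{prop}
\pf Translating $z$ by $a'\mathbf e+b'\mathbf e'$ adds $(a',b')$ to $(a,b)$. Hence $[\Phi]_0=|P_m-P_{m'}|^2\ge c$. The derivatives of $a$ and $b$ are bounded in terms of those of $\Phi_\epsilon$ at its zero $z'=z-a\mathbf e-b\mathbf e'$. Also $|a|+|b|\le C|\Phi_\epsilon(z)|\le C(\ell+\epsilon)$. So a large gap at $z$ is a large gap at $z'$, which gives (b). Finally, $|z_m-z_{m'}-a|\le\ell(z')\le C\epsilon$. At a zero of $\Phi$ we deduce $b=0$ and $|a|\le C\epsilon$, and so $\ell(z)\le C\epsilon$.\qed

All five families are invariant under relabelling of $S$ and equivariant under simultaneous rotation of the $P_a$.

\section{Complete intersection and dual complex}
We now combine the localization of section 3 with the models of section 4. By proposition \ref{local} we may assume that $\omega=\omega_\delta$, and work with $V^{\rm loc}$ in place of $V$.

\subsection{The global model}
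Put $c_*=1/(4n+4)$, so that $\max_{\cM_j}u_m\ge4c_*$. Choose smooth functions $k_m(x)$ equal to $10$ where $u_m\ge2c_*$ and to $-10$ where $u_m\le c_*$.

Fix $j\le r$. An index $\alpha$ consists of a nonempty subset $J\subset\cM_j$ together with real lifts $\tilde\theta_m$ $(m\in J)$ of the angles $\theta_m$, taken up to a common multiple of $2\pi$. Let $\bar\theta$ be the mean of these lifts, and put
\[
\vartheta^\alpha_m=\tilde\theta_m-\bar\theta,\qquad
y_\alpha=\sum_{m\in J}\Big(k_m(x)-\tfrac12(\vartheta^\alpha_m)^2\Big),\qquad
P_\alpha=-e^{i\bar\theta}.
\]
These are locally defined smooth functions, which monodromy only permutes. Note that $\partial y_\alpha/\partial\theta_m=-\vartheta_m^\alpha$. Call $m$ {\em active} at a point if $u_m\ge\max u-2c_*$, and call $\alpha$ {\em active} if $y_\alpha\ge\max y-2c_*$. Maxima are always taken within the given $j$.

\begin{lm}\label{active}
If $\alpha$ is active, then $J$ contains every active $m$, and each $m\in J$ satisfies $u_m>c_*$ and $|\vartheta^\alpha_m|\le\pi-c_*$. The active indices form a configuration, with the $m$ in $S_+$, the $\alpha$ in $S_-$, and $N_0,c_0$ depending only on $n$. For active indices,
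\begin{equation}\label{link}
(\partial_{\theta_m}-\partial_{\theta_{m'}})(y_\alpha-y_{\alpha'})=-2\pi\lk(mm',\alpha\alpha').
\end{equation}
\end{lm}
\pf An active $m$ has $k_m=10$. If $m\notin J$, adding it with the lift nearest to $\bar\theta$ increases $y_\alpha$ by at least $10-\pi^2/2$. So $m\in J$. Removing from $J$ an index with $k_m=-10$ increases $y_\alpha$ by at least $10$, so there is no such index. In particular $|J|\le n+1$.

Replacing $\tilde\theta_m$ by $\tilde\theta_m\mp2\pi$ changes $y_\alpha$ by $\pm2\pi\vartheta_m^\alpha-2\pi^2(1-1/|J|)$. This is at most $2c_*$, which gives the bound on $\vartheta^\alpha_m$. Consequently $|P_m-P_\alpha|\ge c_*/2$, and for each $J$ there are at most $n+1$ active lifts.

Finally, the $\tilde\theta_m$ are the values of a branch of the argument on the circle cut at $P_\alpha$. When the cut moves counterclockwise past $P_{m'}$, the difference $\tilde\theta_m-\tilde\theta_{m'}$ drops by $2\pi$, and when it moves past $P_m$ the difference rises by $2\pi$. This is (\ref{link}).\qed

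Let $B$ be large and put $A=B^3$. Define gaps, for the indices of all $j\le r$ and for the top dimensional cells $T$, by
\[
g_m=A(\max u-u_m),\qquad g_\alpha=B(\max y-y_\alpha),\qquad g_T=A\dist(x,T).
\]
Let $\ell_j=\min_Q\max_{a\in Q}g_a$, where $Q$ runs over the crossings of active indices belonging to $j$. Put $\ell_j=\infty$ if there are none. Define
\[
V^{\rm trop}=\{\ell_1=\dots=\ell_r=0\}.
\]
Inactive indices have gaps larger than $2c_*B$. After truncation at $c_*B$, the gaps and the $\ell_j$ are Lipschitz for the flat metric $A^2dx^2+B^2d\theta^2$, uniformly in $B$.

\begin{lm}\label{onto}
$F(V^{\rm trop})=\Gamma_Z$.
\end{lm}
\pf If $\ell_j=0$, then $\max u$ is attained twice. Conversely, let $x\in\Gamma_Z$, and let $m,m'\in\cM_j$ both attain the maximum. Suppose that $\ell_j(x,\theta)>0$ for all $\theta$. By (\ref{link}), $\vartheta^\alpha_m-\vartheta_{m'}^\alpha$ is then the same for all $\alpha$ maximizing $y_\alpha$. It defines a continuous real lift of $\langle m-m',\theta\rangle$ on $\T$, which is impossible. So each $\ell_j(x,\cdot)$ has a zero.

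If $x\in T$, then $\ell_j(x,\cdot)$ depends only on the differences of the $\theta_m$ with $m\in T_j$. These can be prescribed independently for different $j$, so there is a common zero.\qed

Next we define the scales at which $V^{\rm trop}$ will be smoothed. Let $\varrho_0$ be the minimum of $1$ and the $(2r+2)$-th smallest of the numbers $g_m,g_T$. (Put $\varrho_0=1$ if there are too few of them.) On $\Gamma_Z$, this function vanishes exactly along $\Gamma_Z'$. For $k\ge1$, let $\varrho_k$ be the minimum of $1$ and the $k$-th smallest of all the gaps. By lemma \ref{active}, there is $K$ independent of $B$ with $\varrho_K\equiv1$.

Extend these functions to $M_\R\times\T$ by nearest point projection onto $\Delta$, and apply (\ref{reg}) in the flat metric above. For a small $\kappa>0$, put
\[
\rho_k=\tilde\varrho_0+\dots+\tilde\varrho_k,\qquad\epsilon_k=\kappa\rho_k\quad(0\le k\le K),\qquad\epsilon_{K+1}=1 .
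\]
By (\ref{facet}) and lemma \ref{active}, $\rho_k$ is invariant under the circle fixing $D$ throughout a fixed neighbourhood of $D$. So it is a gauge on $X$. Also $\rho_0$ depends only on $x$.

\begin{lm}\label{gap}
Given $R_1$, the following holds for small $\kappa$, uniformly in $B$. Every gap that is at most $R_1\epsilon_{k+1}$ is at most $C\rho_k$. Where $\rho_0>0$, at most $2r+1$ of the numbers $g_m,g_T$ are at most $R_1\epsilon_0$.
\end{lm}
\pf The case $k=K$ is trivial. For $k<K$ we may assume $R_1\epsilon_{k+1}\le\frac14(\varrho_0+\varrho_{k+1})$. If $\varrho_{k+1}\le\varrho_0$, the gap is at most $\varrho_0$. Otherwise it is less than $\varrho_{k+1}$, so it is among the $k$ smallest gaps and is at most $\varrho_k$. The second assertion holds as soon as $R_1\epsilon_0<\varrho_0$.\qed

\subsection{Deformation of the moment map}
We perform the following steps, in this order:
\begin{itemize}
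\item the family (0), with $\epsilon=\epsilon'=\epsilon_0$ and $\rho=\rho_0$;
\item for $k=0,\dots,K$, the families (I) and then (II), with $\epsilon=\epsilon_k$, $\epsilon'=\epsilon_{k+1}$ and $\rho=\rho_k$;
\item the families (III) and then (IV), with $\epsilon=\epsilon'=\rho=1$.
\end{itemize}
In each step we put $z_\alpha=By_\alpha$, and
\[
z_m=A\big((1-t)u_m^{\epsilon/A}+tu_m^{\epsilon'/A}\big)\ \mbox{ in (I)},\qquad z_m=Au_m^{\epsilon'/A}\ \mbox{ otherwise}.
\]
We define $f_j=\Phi(z)$, using the configuration of active indices belonging to $j$, on the open set
\[
\Omega=\{\rho>0,\ \ell_j<R_0\epsilon'\mbox{ for all }j\le r\}.
\]

The constants are chosen in the order $R_0,R_1,\kappa,B$. By lemma \ref{bary}, the gaps of $z$ differ from the gaps of section 5.1 by at most $C\epsilon'$. So the zeros of $f$ satisfy $\ell_j\le C\epsilon'\le R_0\epsilon'/2$ if $R_0$ is large. By proposition \ref{model}(b) and lemma \ref{bary}, there is $R_1\ge R_0$ such that, on $\Omega$, all indices and cells with gap greater than $R_1\epsilon'$ can be deleted. We call the others {\em essential}.

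In step (0), lemma \ref{gap} shows that exactly one cell is essential, and exactly two indices $m$ for each $j$. These two form the set $S_+$ required in section 4.3. For large $B$, indices become inessential long before they become inactive. So in every step $f$ is a well defined, smooth and straight family of sections of $E|_\Omega$. Put
\[
V_t=\{f=0\}\cup\big(V^{\rm trop}\cap\{\rho=0\}\big).
\]

\begin{prop}\label{steps}
The set $V_1$ of each step is the set $V_0$ of the next. Each step is realized by an orbit preserving Lipschitz Hamiltonian isotopy that fixes $\{\rho=0\}$ and is smooth outside $V^{\rm trop}\cap\{\rho=0\}$.
\end{prop}
\pf Consider a point where $\rho=0$ and all $\ell_j\le R_0\epsilon'$. By lemma \ref{gap}, all essential gaps vanish there, so the point lies in $V^{\rm trop}$. This locates the singular set in lemma \ref{moser}. If moreover $\epsilon'>0$, then at this point $u^{\epsilon'/A}=u$, and the essential part of $z$ lies in $\R\one_++\R\one_-$. So $\Phi_{\epsilon'}(z)=0$ by proposition \ref{model}(c). Thus the zero set of $\Phi_{\epsilon_{k+1}}$ agrees with $V^{\rm trop}$ on $\{\rho_k=0<\epsilon_{k+1}\}$. Everywhere else, consecutive steps match by definition.

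It remains to check the hypotheses of lemma \ref{moser}. The constants in that lemma may depend on $\kappa$ and $B$. Hypothesis (a) holds because the Lipschitz function $R_0\epsilon'-\ell_j$ is at least $c\rho$ at the zeros.

Hypothesis (b) follows from compactness in (III) and (IV). In the other steps, fix a point of $\Omega$, and choose $T_0,m_0,\alpha_0$ with gap zero there. Subtract $Au^{T_0}_{m_0}$ from all $z_m$, and $By_{\alpha_0}$ from all $z_\alpha$. Then $z_\alpha$ is a smooth function of absolute value $g_\alpha$ at the point. The function $z_m$ is a combination, with coefficients $O^*(1)$, of the affine functions $A(u_m^T-u^{T_0}_{m_0})$, whose values are bounded by $g_m+Cg_T$. By lemma \ref{gap}, all essential $z_a$ are therefore $O^*(\rho)$ at the point. By homogeneity,
\[
f_j=\epsilon\,\hat\Phi(z/\epsilon,\ \epsilon/\epsilon',\ P,\ t).
\]
The function $\hat\Phi$ extends smoothly to $\epsilon/\epsilon'=0$, because $\Phi$ does not depend on $\epsilon'$ when $|z|\le c\epsilon'$. Its arguments are $O^*(1)$ and range over a compact set. Hence $f$ and $\partial_tf$ are $O^*(\rho)$.

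For hypothesis (c), measure covectors in the metric $A^2dx^2+B^2d\theta^2$. Then $|\{\xi,\xi'\}|\le CAB\|\xi\|\|\xi'\|$, where from now on $C$ is independent of $\kappa$ and $B$. Let $\xi_m$ be the differential of $z_m$ with $\epsilon,\epsilon'$ frozen, and let $\xi_\alpha=-B\sum_{m\in J}\vartheta^\alpha_m\,d\theta_m$. We have $\|\xi_a\|\le C$ and
\[
\|d\epsilon\|+\|d\epsilon'\|+\|dz_m-\xi_m\|\le C\kappa,\qquad\|dz_\alpha-\xi_\alpha\|+\|dP_a\|\le C/B .
\]
So at a zero, $df_j=\sum_a\partial_a\Phi\,\xi_a+O(\kappa+1/B)$.

The $\xi_m$ commute with each other, and so do the $\xi_\alpha$. Since $\sum_{m\in J}\vartheta_m^\alpha=0$, formula (\ref{canon}) gives $\{\xi_m,\xi_\alpha\}=-AB\tau_j^{-1}\vartheta^\alpha_m$ if $m$ and $\alpha$ belong to the same $j$, and $0$ otherwise. By (\ref{link}), this is $2\pi AB/\tau_j$ times the bracket of section 4. Therefore
\[
[\zeta\cdot f]=AB\Big(\sum_j\frac{2\pi|\zeta_j|^2}{\tau_j}[\Phi]_0+O(\kappa+1/B)|\zeta|^2\Big)\ge cAB|\zeta|^2
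\]
for small $\kappa$ and large $B$, by propositions \ref{model}(a) and \ref{flat}.\qed

\begin{prop}\label{end}
For large $B$, the final set of step (IV) is carried to $V^{\rm loc}$, taken with $\epsilon=1/A$, by a smooth Hamiltonian isotopy preserving the orbits.
\end{prop}
\pf Let $z_m=Au^{1/A}_m$ and $z_\alpha=By_\alpha$. Put $\mu_m=\bar\eta(z_m-\lambda_+)$ and $\mu_\alpha=\bar\eta(z_\alpha-\lambda_-)$, where $\lambda_\pm$ are determined by $\sum\mu_m=\sum\mu_\alpha=1$. Only active indices contribute. The sections
\[
f_j=\sum_m\mu_mP_m-t\sum_\alpha\mu_\alpha P_\alpha
\]
are smooth and straight on all of $X$. For $t=1$ this is the last section of step (IV). It has no zeros outside $\Omega$, by lemma \ref{chords}(ii) and proposition \ref{model}(a).

For distinct indices $a,b$ of the same kind, $\partial\mu_a/\partial z_b=-c_{ab}$, where $c_{ab}=\bar\eta'_a\bar\eta'_b/\sum\bar\eta'\ge0$. Summing over unordered pairs of one kind, we get
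\[
\sum P_a\,d\mu_a=\sum c_{ab}(P_a-P_b)(dz_a-dz_b).
\]
The dependence of $y_\alpha$ on $x$ contributes $O(B^2)|\zeta|^2$ to $[\zeta\cdot f]$. The rest is given by (\ref{bracket}). Using (\ref{link}) and $(\partial_{\theta_m}-\partial_{\theta_{m'}})P_\alpha=0$, we find that the inner sum in (\ref{bracket}) is $A$ times
\begin{align*}
&\tfrac12\sum c_{mm'}(\mu_m+\mu_{m'})|P_m-P_{m'}|^2\\
&\qquad+2\pi tB\sum c_{mm'}c_{\alpha\alpha'}\lk(mm',\alpha\alpha')\,(P_m-P_{m'})\wedge(P_\alpha-P_{\alpha'}).
\end{align*}
Every term is nonnegative. The first sum can vanish only if all $P_m$ with $\mu_m>0$ coincide. At a zero of $f_j$, this unit vector would equal $t\sum\mu_\alpha P_\alpha$, contradicting $|P_m-P_\alpha|\ge c_0$. The configurations and weights range over a compact set independent of $B$, so the first sum is at least $c$ at the zeros. Since $A=B^3$, $f$ is positive for large $B$.

It remains to treat $f_j=\sum b_mP_m$ with $b_m=t\mu_m+(1-t)\beta(u_m^{1/A})$. Here the inner sum in (\ref{bracket}) is
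\[
\frac{tA}2\sum c_{mm'}(b_m+b_{m'})|P_m-P_{m'}|^2+(1-t)\sum_m\beta'(u^{1/A}_m)\,b_m .
\]
The second sum is positive, and the case $t=1$ was treated above. Apply lemma \ref{moser} with $\rho=1$ to both paths.\qed

\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact toric K\"ahler manifold with moment map $F$. Let $V\subset X$ be a nondegenerate complete intersection of nef divisors, of dimension $d\ge1$, and let $Z$ be any regular fine mixed subdivision as in section 2. Then there is a Lipschitz Hamiltonian isotopy $H_t$ of $X$, preserving every orbit, such that the Lagrangian fibration $\hat F=F\circ H_1$ has the following properties.
\begin{itemize}
\item[(i)] $\hat F(V)=\Gamma_Z$.
\item[(ii)] $H_1$ is a smooth symplectomorphism outside the closed set $V\cap(\hat F^{-1}(\Gamma'_Z)\cup\partial X)$, whose Hausdorff dimension is at most $2d-1$.
\item[(iii)] Every fibre of $\hat F:V\to\Gamma_Z$ has dimension at most $d$. Over $\Gamma_Z\setminus(\Gamma_Z'\cup\partial\Delta)$ this map is a smooth submersion, whose fibres are finite unions of Lagrangian tori of $V$.
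\end{itemize}
\end{theorem}
\pf Follow the isotopy of proposition \ref{local}, and then the isotopies of propositions \ref{end} and \ref{steps} backwards. This carries $V$ to the initial set $V^*$ of step (0). The singular set of each step lies in $V^{\rm trop}\cap\{\rho_0=0\}$. It is fixed by the isotopies that come after it, since these have smaller gauges. This gives the smoothness in (ii).

On $\{\rho_0=0\}$ the set $V^*$ equals $V^{\rm trop}$, and by lemma \ref{onto} this part maps onto $\Gamma'_Z$. On $\{\rho_0>0\}$ it is cut out in $\Omega$ by the equations $z_m=z_{m'}$ and $b_j=0$ for $j\le r$, where $b_j$ is the function $b$ of section 4.3. Only one cell $T$ is essential, so $z_m=Au_m$. Hence this part maps into $\Gamma_Z\setminus\Gamma_Z'$.

Fix $x\in\Gamma_Z\setminus\Gamma'_Z$, with maximizers $m,m'\in T_j$. Choose $\nu_j\in N_\R$ such that $\langle m'',\nu_j\rangle-\delta_{m''m}+\delta_{m''m'}$ is constant as $m''$ ranges over each $T_l$. Moving $\theta$ along $\nu_j$ leaves $b_l$ unchanged for $l\ne j$. By (\ref{link}), it moves $z$ with velocity $2\pi B\mathbf e'$ modulo $\one_-$. So proposition \ref{flat} gives
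\begin{equation}\label{slope}
\partial_{\nu_j}b_j=2\pi B+O(1).
\end{equation}
Start at a point of $V^{\rm trop}$ over $x$, where $|b_j|\le C\epsilon_0$. Moving along each $\nu_j$ for a time at most $C\epsilon_0/B$, we reach a common zero of the $b_j$. On the way $\ell_j\le C\epsilon_0$, so we stay in $\Omega$ if $R_0$ was chosen large. This proves (i).

By (\ref{slope}), the fibre of $V^*$ over such an $x$ is a submanifold of codimension $r$ in $F^{-1}(x)$. In the open orbit, $F:V^*\to\Gamma_Z\setminus\Gamma'_Z$ is a proper map from a symplectic $2d$-manifold to a $d$-manifold, and the kernel of its differential is isotropic. It is therefore a submersion with Lagrangian fibres. Their components are tori by the Arnold--Liouville theorem.

Over $\Gamma'_Z$, the set $V^*$ is locally contained in finitely many sets $\{y_{\alpha_j}=y_{\alpha'_j},\ j\le r\}$, where $\alpha_j,\alpha_j'$ belong to a crossing. By (\ref{link}), the $\theta$-differential of $y_{\alpha_j}-y_{\alpha_j'}$ is a nonzero vector parallel to $T_j$. These $r$ vectors are independent. So the fibres have dimension at most $d$, and $V^*\cap F^{-1}(\Gamma'_Z)$ has dimension at most $2d-1$. Since $H_1$ is bi-Lipschitz and $V\cap\partial X$ has dimension at most $2d-2$, this completes the proof of (ii) and (iii).\qed

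\noindent{\bf Example:} Take the hyperplane in $\mathbb{CP}^n$, and let $x$ be the barycentre of $\Delta$. Then $J=\{0,\dots,n\}$ for every active $\alpha$. The fibre of $V^*$ over $x$ consists of the $\theta$ having at least two lifts of least variance. This is the image in $\T$ of the boundary of a permutahedron, as in \cite{RZ}. For $n=2$ it is a $\Theta$-shaped graph, as in \cite{R}.

\medskip
\noindent{\bf Remark:} The toric surfaces in \cite{R} may be singular at their fixed points. For a curve with the full Newton polygon and $\omega=\omega_\delta$, our proof applies to them unchanged, since all our zero sets and Hamiltonians stay away from the fixed points. Ruan also arranges that $\hat F=F$ on $\partial X$. In higher dimension the amoebas in the boundary must be made thin as well, which is why we ask instead that the orbits be preserved.

\subsection{The optimal smoothness}
\begin{theorem}\label{sharp}
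Let $H$ be a homeomorphism of $X$ preserving the open orbit $X^\circ$. Let $\Sigma\subset V$ be the closed set of points near which $H$ is not a $C^1$ symplectomorphism.
\begin{itemize}
\item[(i)] If $\Sigma\neq V$, then $F(H(V))$ has dimension at least $d$.
\item[(ii)] Suppose that $V$ is connected and that $\Gamma_Z$ is not contained in an affine $d$-plane. If $F(H(V))=\Gamma_Z$, then $\Sigma$ has positive $(2d-1)$-dimensional Hausdorff measure.
\end{itemize}
\end{theorem}
\pf On $U=(V\cap X^\circ)\setminus\Sigma$, the map $F\circ H$ is $C^1$ and the kernel of its differential is isotropic. So its rank is at least $d$, which proves (i).

In (ii) the rank is exactly $d$. Small open subsets of $U$ are then mapped onto $d$-dimensional $C^1$ submanifolds contained in a finite union of affine $d$-planes. The image of the differential is continuous and takes finitely many values on a dense set, so it is locally constant. If $\Sigma$ had $(2d-1)$-dimensional measure zero, $U$ would be connected and dense in $V$. Then $F(H(V))$ would lie in a single affine $d$-plane, contrary to the hypothesis.\qed

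The hypotheses on $V$ and $\Gamma_Z$ in (ii) hold for every ample hypersurface. Indeed, $V$ is then connected, and $\Delta\setminus\Gamma_Z$ has at least $n+1\ge3$ components. So for ample hypersurfaces the singular set in theorem \ref{main} has dimension exactly $2d-1$, which is the least possible, and $H_1$ cannot be chosen of class $C^1$.

\end{document}
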